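\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\hh}{\mathfrak h}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\jk}{\langle k\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
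\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp convergence of resonances]{Sharp convergence of resonances on thin branched wave guides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reduce the resonance problem on a branched Neumann wave guide of thickness $\eps$, exactly and for all complex momenta $|k|\le c/\eps$, to an $O(\eps)$ perturbation of the problem on its skeleton graph. As a consequence, resonances converge at the optimal rate $\eps^{1/r}$, where $r$ is the size of the largest Jordan block. For a finite graph we match all resonances in the disc $|k|\le c/\eps$ with those of the graph, and show that this is possible precisely when no vertex is balanced. We also prove, in two precise forms, the conjecture of Exner and Post that embedded eigenvalues of the graph generically become non-real resonances.
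\end{abstract}

\maketitle

\section{Introduction}

At energies far below the first transversal excitation, a network of thin tubes with Neumann boundary conditions behaves like its skeleton graph with free (Kirchhoff) vertex conditions. For eigenvalues of compact networks this was proved in \cite{KZ,RS,EP05}. Norm-resolvent convergence, also for non-compact networks, is due to Post \cite{Po06}; see the monograph \cite{Po12}.

Once semi-infinite leads are attached, the natural objects are resonances. Using exterior complex scaling, Exner and Post \cite[Thm.~6.2]{EP} showed that a resonance of the graph of multiplicity $m$ is the limit of $m$ resonances of the wave guide as the thickness $\eps$ tends to zero. That theorem concerns a fixed resonance and gives no rate; the accompanying estimates for resolvents and eigenprojections have error $O(\eps^{1/2})$. An embedded eigenvalue of the graph may be approximated either by embedded eigenvalues or by non-real resonances, and the authors conjectured that the second alternative is generic.

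Sharper results are known for neighbouring problems. For compact networks with exactly cylindrical edges and homothetic vertices, Grieser \cite{Gr} obtained complete eigenvalue asymptotics, uniformly up to momenta of order $1/\eps$. Molchanov and Vainberg \cite{MV} described scattering solutions in the same kind of geometry, and Joly and Semin \cite{JS} derived corrections to the Kirchhoff conditions for a junction of thin slots. Order-sharp resolvent estimates for networks with large vertices were proved in \cite{CEK,CW}. These results do not locate complex resonances, and they require exactly cylindrical edges.

We prove three things. First, under the hypotheses of \cite{EP}, which allow infinite graphs, curved edges and external fields, resonances converge at the rate $\eps^{1/r}$, where $r$ is the size of the largest Jordan block. The rate is thus $\eps$ for a semisimple resonance. An embedded eigenvalue acquires a width $O(\eps^2)$ (Theorem~\ref{thm:rate}). These exponents are optimal.

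Second, for finite graphs the approximation is uniform up to momenta $|k|\le c/\eps$ (Theorem~\ref{thm:high}). It accounts for all resonances in this disc, however far from the real axis, if the graph has no balanced vertex in the sense of Davies and Pushnitski \cite{DP}. If there is a balanced vertex, it holds in every half-plane $\Im k\ge-K$ but fails in the full disc (Proposition~\ref{prop:bal}).

Third, we prove the genericity conjecture for finite graphs. Since \cite{EP} does not fix a meaning of ``generic'', we give two versions. Theorem~\ref{thm:genW} applies to every wave guide and varies the potential within the $O(\eps)$ tolerance of the model. Theorem~\ref{thm:geng} varies only the shape of the vertices; it requires product edges and an electric potential vanishing near the vertices. The dissolution of embedded eigenvalues on the graph itself was studied in \cite{EL,LZ,CT}. A Fermi golden rule as in \cite{LZ} does not settle our problem, since its coefficient can vanish for every vertex shape.

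The main tool is an exact Schur complement reduction to a space independent of $\eps$. Eliminating fast modes is a standard idea, used for thin networks in \cite{CEK,CW}, and the underlying Poincar\'e and trace inequalities are those of \cite{EP05}. Here we keep the fluxes through the ends of the edges as independent unknowns, which makes the perturbation $O(\eps)$ in norm. From \cite{Gr,MV} we borrow the replacement of edges by half-infinite cylinders. Proving genericity by differentiating an eigenfunction and invoking unique continuation is an idea going back to \cite{Uh,CdV}.

Section~\ref{sec:lasso} presents the results in an example. The two models are set up in Sections~\ref{sec:graph} and~\ref{sec:guide}, and resonances are defined in Section~\ref{sec:res}. Section~\ref{sec:close} contains the reduction and the rate of convergence. High energies are treated in Section~\ref{sec:high} and embedded eigenvalues in Section~\ref{sec:emb}. Three appendices contain the facts we need on Fredholm families, a resolvent estimate on the graph, and two lemmas on real resonances.

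\section{A guiding example: the lasso}\label{sec:lasso}

Let $X_0$ consist of a loop of length one and a single lead, without fields. We use the momentum $k$, so that the energy is $k^2$, and write $\jk=(1+|k|^2)^{1/2}$. Separating functions that are even and odd on the loop, one finds that the resonances are
\[
 2\pi j\qquad\text{and}\qquad 2\pi j-i\ln3,\qquad j\in\Z,
\]
all of them simple. For $j\ne0$ the real ones are embedded eigenvalues, with eigenfunctions $\sin2\pi jx$ on the loop. In the terminology of Section~\ref{sec:guide}, our results read as follows.

\begin{theorem}\label{thm:lasso}
Let $H_\eps$ be an admissible wave guide over the lasso, and let $\eps$ be small.
\begin{enumerate}
\item Each resonance $k_0$ of the graph with $|k_0|\le c/\eps$ has exactly one resonance $k(\eps)$ of $H_\eps$ within distance $C\eps\langle k_0\rangle$. There are no other resonances of $H_\eps$ with $|k|\le c/(2\eps)$.
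\item For fixed $k_0=2\pi j>0$ one has $\Im k(\eps)=O(\eps^2)$, and this order is attained by some admissible wave guide.
\item For product wave guides one has $\Im k(\eps)=O(\eps^4)$, whatever the shape of the vertex. Nevertheless, for a generic shape, $\Im k(\eps)<0$ for all small $\eps$.
\end{enumerate}
\end{theorem}

The proof is given at the end of Section~\ref{sec:emb}. Part (3) shows why the genericity question cannot be decided by first-order perturbation theory.

\section{The graph model}\label{sec:graph}

Let $X_0$ be a connected metric graph with vertex set $V$, internal edges $e\cong(0,\ell_e)$ and leads $e\cong(0,\infty)$. Loops and multiple edges are allowed. We call $X_0$ \emph{finite} if $V$ is finite. Throughout we assume:
\begin{itemize}
\item[(G)] The degrees are bounded, $\ell_e\ge\ell_0>0$, and there are finitely many leads. The potentials $a$ and $q$ are real, bounded, and vanish on the leads.
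\end{itemize}
The Hamiltonian $H_0$ is defined by the form
\[
 \hh_0(f)=\sum_e\int_e\bigl(|f'-iaf|^2+q|f|^2\bigr)\,dx
\]
on continuous $H^1$ functions. Sesquilinear forms are antilinear in the first argument and are often specified by their diagonal values. A bounded form on a Hilbert space $Y$ is identified with an operator $Y\to Y^*$. We write $\|\cdot\|$ for $L^2$ norms and $|\cdot|$ for $\ell^2$ norms.

An internal edge has two \emph{ends}, and a lead has one. Let $\cE$ be the set of ends. Let $n_v$ be the number of internal ends at $v$, and $l_v$ the number of leads at $v$. The vertex is \emph{balanced} if $n_v=l_v$. Put
\[
 \cV=\bigoplus_{e\text{ internal}}H^1(e)\ \oplus\ \C^{\text{leads}}.
\]
For $f\in\cV$, let $Bf$ be its component in $\C^{\text{leads}}$. Let $\gamma f\in\ell^2(\cE)$ consist of the boundary values on the internal edges together with $Bf$. The quantities $\hh_0(f)$ and $\|f\|$ refer to the internal edges only. Define $\iota\colon\ell^2(V)\to\ell^2(\cE)$ by $(\iota y)_j=y_v$ if the end $j$ lies at $v$. By (G), $\gamma$ and $\iota$ are bounded and $\gamma$ has a bounded right inverse. The space
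\[
 Y_0=\{f\in\cV:\gamma f\in\ran\iota\}
\]
consists of the continuous $H^1$ functions on the graph with its leads removed.

\section{The wave guide model}\label{sec:guide}

\subsection{Admissible wave guides}
Let $(F,h)$ be a compact connected manifold of dimension $d-1\ge1$ and volume one, possibly with boundary. Let $\mu$ be its first non-zero Neumann eigenvalue. The manifold $X_\eps$ is obtained by gluing the cylinders $U_e=e\times F$ to compact connected manifolds $(U_v,g_v)$ with Lipschitz boundary, along one \emph{interface} $F$ for each end. It carries a metric $g_\eps$, a real one-form $\alpha_\eps$ and a real function $q_\eps$, all measurable. The family is \emph{admissible} if the following hold with a constant $C_0$ independent of $\eps$, $e$ and $v$.
\begin{itemize}
\item[(W1)] On $U_e$, with $\hat g_\eps=dx^2+\eps^2h$,
\begin{gather*}
 (1-C_0\eps)\hat g_\eps\le g_\eps\le(1+C_0\eps)\hat g_\eps,\\
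 |\alpha_\eps-a\,dx|_{\hat g_\eps}+|q_\eps-q|\le C_0\eps .
\end{gather*}
On the leads, $g_\eps=\hat g_\eps$, $\alpha_\eps=0$ and $q_\eps=0$.
\item[(W2)] On $U_v$ one has $C_0^{-1}\eps^2g_v\le g_\eps\le C_0\eps^2g_v$ and $|\alpha_\eps|_{g_\eps}+|q_\eps|\le C_0$.
\item[(W3)] The volume of $U_v$ is at most $C_0$, and its first non-zero Neumann eigenvalue is at least $C_0^{-1}$. The interfaces have disjoint collars $(0,\ell_0/2)\times F$ in $U_v$, on which $g_v$ is comparable to the product metric with constant $C_0$.
\end{itemize}
These conditions concern each $\eps$ separately. All integrals over $X_\eps$ are taken with respect to $\eps^{1-d}$ times the Riemannian measure. The Hamiltonian $H_\eps$ is defined by the form
\[
 \hh_\eps(u)=\int\bigl(|du-i\alpha_\eps u|^2+q_\eps|u|^2\bigr),\qquad u\in H^1(X_\eps).
\]
Below, $\eps$ is small, and $c,C$ denote positive constants independent of $\eps$.

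\begin{remark}
In \cite{EP} the form $\alpha_\eps$ may also contain a transversal term $\eps\,d_F\vartheta$ on the internal edges, with $\vartheta$, $\partial_x\vartheta$ and $d_F\vartheta$ bounded. Extend $\eps\vartheta$ into the collars by a fixed cut-off. The extension has bounded differential with respect to $g_\eps$, and the corresponding gauge transformation removes the transversal term. Hence every family considered in \cite{EP} is unitarily equivalent to an admissible one.
\end{remark}

\subsection{Product wave guides}
We speak of a \emph{product wave guide} if
\[
 (g_\eps,\alpha_\eps,q_\eps)=(\hat g_\eps,\,a\,dx,\,q)\ \text{ on }U_e,\qquad
 (g_\eps,\alpha_\eps,q_\eps)=(\eps^2g_v,0,0)\ \text{ on }U_v.
\]
This is the intermediate model of \cite{EP}. Its free parameters are the vertex metrics $g_v$.

\section{Resonances and complex dilation}\label{sec:res}

We impose the radiation condition on the constant transversal mode and leave the other modes in the leads. Let $Y_\eps$ consist of the functions $u$ which are $H^1$ on $X_\eps$ with the leads removed, are $H^1$ with zero transversal mean on each lead, and satisfy the following matching condition: the trace from a lead $e$ equals the trace from the interior minus the mean $(Bu)_e$ of the latter. On $Y_\eps$, for $\eps\ge0$, put
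\begin{equation}\label{eq:pencil}
 A_\eps(k)(u)=\hh_\eps(u)-k^2\|u\|^2-ik|Bu|^2 ,
\end{equation}
the integrals being taken piecewise.

\begin{definition}
A \emph{resonance} of $H_\eps$ is a characteristic value of $A_\eps$, with $|k|<\sqrt\mu/\eps$ if $\eps>0$. Its \emph{multiplicity} and \emph{order} are those of the characteristic value, see Appendix~\ref{app:fred}.
\end{definition}

This includes embedded eigenvalues, as well as points on the imaginary axis. It extends the definition in \cite{EP}, which uses the operator $H_\eps^\theta$, $|\Im\theta|<\pi/2$, obtained by the dilation $x\mapsto e^\theta x$ of the leads.

\begin{lemma}\label{lem:dil}
Let $k$ range over a compact subset of $\{\Im(ke^\theta)>0\}$, and let $\eps\ge0$ be small. Then $k$ is a resonance if and only if $k^2$ is a discrete eigenvalue of $H_\eps^\theta$. The multiplicity is the algebraic multiplicity, and the order is the size of the largest Jordan block.
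\end{lemma}

\begin{proof}
The point where the dilation starts is immaterial \cite[Sec.~5]{EP}, so let it be the beginning of the lead. Up to multiplication by constants on the leads, $H^\theta_\eps-k^2$ is the operator of the form on $H^1(X_\eps)$ which equals $\hh_\eps-k^2$ in the interior and
\[
 \int\Bigl(e^{-\theta}|\partial_xu|^2+e^\theta\bigl(\eps^{-2}|d_Fu|^2-k^2|u|^2\bigr)\Bigr)
\]
on the leads. This form is coercive up to a multiple of $\|u\|^2$. It therefore has the same Fredholm properties and Jordan chains as the operator.

Expand in transversal modes, with eigenvalues $\mu_n$. Put $\nu_0=-ik$ for the constant mode, and otherwise $\nu_n=(\mu_n\eps^{-2}-k^2)^{1/2}$ with the principal root. Then $\Re(e^\theta\nu_n)\ge c|\nu_n|>0$. Hence the block of functions supported in the leads is invertible. Its Schur complement is the interior form plus $\sum_n\nu_n|u_n(0)|^2$ for each lead, where $u_n(0)$ is the $n$-th coefficient of the trace. Eliminating the lead components in \eqref{eq:pencil} gives the same form. For $\eps=0$ only the constant mode is present.
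\end{proof}

\begin{lemma}\label{lem:real}
If $A_\eps(k)u=0$, $u\ne0$ and $\Re k\ne0$, then
\begin{equation}\label{eq:width}
 \Im k=-\frac{|Bu|^2}{2\|u\|^2}.
\end{equation}
A real resonance $k\ne0$ has order one, and its null vectors are the eigenfunctions of $H_\eps$ with eigenvalue $k^2$.
\end{lemma}

\begin{proof}
The imaginary part of $A_\eps(k)(u)=0$ gives \eqref{eq:width}. For real $k$ it follows that $Bu=0$. Thus $u$ is an eigenfunction, and also a null vector of $A_\eps(k)^*$. Since $A_\eps'(k)(u)=-2k\|u\|^2\ne0$, the vector $A_\eps'(k)u$ is not in the range of $A_\eps(k)$, so the order is one. Conversely, the constant mode of an eigenfunction with positive energy vanishes on the leads.
\end{proof}

Formula \eqref{eq:width} and the statement about the order use only the algebraic structure of \eqref{eq:pencil}. We shall apply them to other families of this type.

\section{Comparison of the two models}\label{sec:close}

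\subsection{An exact reduction}
On $\cK=\cV\oplus\ell^2(V)\oplus\ell^2(\cE)$, with elements $\xi=(f,y,p)$, we use the norms
\[
 \|f\|_k^2=\|f'\|^2+\jk^2\bigl(\|f\|^2+|Bf|^2\bigr),\qquad
 \|\xi\|_k^2=\|f\|_k^2+\jk^2|y|^2+|p|^2 .
\]
Norms of operators between $\cK$ and $\cK^*$ with a subscript $k$ refer to this norm and its dual. Define
\begin{equation}\label{eq:T0}
 T_0(k)(\xi)=\hh_0(f)-k^2\|f\|^2-ik|Bf|^2+2\Re\ip p{\gamma f-\iota y}.
\end{equation}
For a null vector, $y$ lists the values at the vertices and $p$ the covariant derivatives pointing into the edges. Equivalence of families is defined in Appendix~\ref{app:fred}; it preserves characteristic values, multiplicities and orders.

\begin{proposition}\label{prop:red}
The family $T_0$ is equivalent to $A_0$. For an admissible wave guide and $|k|\le c_0/\eps$, the family $A_\eps$ is equivalent to $T_\eps=T_0+\rho_\eps$, where $\rho_\eps$ is holomorphic in $k$ and
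\begin{equation}\label{eq:rho}
 \|\rho_\eps(k)\|_k\le C\eps .
\end{equation}
If $(f,y,p)$ is a null vector of $T_\eps(k)$, the corresponding $u\in Y_\eps$ satisfies $Bu=Bf$ and has transversal mean $f$ on the internal edges.
\end{proposition}

\begin{proof}
\emph{Step 1: constraints.} Let $Z$ be a bounded operator with a bounded right inverse, and let $t$ be a form on its domain. Then the restriction of $t$ to $\ker Z$ is equivalent to the form $t(x)+2\Re\ip p{Zx}$ in the variables $(x,p)$. To see this, split $x$ along $\ker Z$ and the range of the right inverse. The block belonging to the second component and to $p$ is $\left(\begin{smallmatrix}*&1\\1&0\end{smallmatrix}\right)$. Its inverse has upper left entry zero, so the Schur complement is $t$ on $\ker Z$. Taking $Z(f,y)=\gamma f-\iota y$ proves the first assertion.

\emph{Step 2: fast modes.} Let $\cZ_\eps$ consist of the piecewise $H^1$ functions $w$ with the following properties. On every $U_e$ the transversal mean of $w$ vanishes. On every $U_v$ its mean with respect to $g_v$ vanishes. At each end $j$, its trace from the edge equals its trace from the vertex minus the mean $(\beta w)_j$ of the latter. The Poincar\'e inequalities on $F$ and $U_v$, and the trace inequality on the collars, give
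\begin{equation}\label{eq:poinc}
 \|w\|\le C\eps\|dw\|,\qquad
 |\beta w|^2\le C\sum_v\int_{U_v}|dw|_{g_v}^2\,d\!\vol_{g_v}\le C\eps\|dw\|^2 .
\end{equation}
We use $\|dw\|$ as the norm of $\cZ_\eps$.

Every $u\in Y_\eps$ can be written uniquely as $f+w$ on the internal cylinders, $y_v+w$ on $U_v$, and $w$ on the leads, with $Bf=Bu$. In this way $Y_\eps$ is identified with the subspace
\[
 \gamma f-\iota y-\beta w=0
\]
of $\cV\oplus\ell^2(V)\oplus\cZ_\eps$. Formula \eqref{eq:pencil} makes sense on the whole of this space. By Step~1, $A_\eps(k)$ is equivalent to the form
\[
 A_\eps(k)(f,y,w)+2\Re\ip p{\gamma f-\iota y-\beta w}
\]
on $\cK\oplus\cZ_\eps$.

\emph{Step 3: the blocks.} Let $\Lambda_\eps(k)$ be the block on $\cZ_\eps$. By \eqref{eq:poinc},
\[
 \Re\Lambda_\eps(k)(w)\ge\bigl(\tfrac34-C\eps^2\jk^2\bigr)\|dw\|^2\ge\tfrac12\|dw\|^2
\]
if $c_0$ and $\eps$ are small. Hence $\|\Lambda_\eps(k)^{-1}\|\le2$.

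By (W1), the block on $\cK$ differs from $T_0(k)$ by $O(\eps)\|f\|_k^2$ on the edges. By (W2) and (W3), the vertices contribute $O(\eps)\jk^2|y|^2$, because $U_v$ has measure $O(\eps)$.

There are three kinds of off-diagonal terms. For the product data on an edge, $f$ and $w$ do not couple, since $w$ and $\partial_xw$ have zero transversal mean. So their coupling is bounded by
\[
 C\eps\|f\|_k\bigl(\|dw\|+\jk\|w\|\bigr)\le C\eps\|f\|_k\|dw\|.
\]
The coupling of $y$ and $w$ is bounded by
\[
 C\eps^{1/2}|y|\bigl(\|dw\|+\jk^2\|w\|\bigr)\le C\eps^{1/2}\jk|y|\,\|dw\|.
\]
Finally, $|\ip p{\beta w}|\le C\eps^{1/2}|p|\,\|dw\|$. Both off-diagonal blocks therefore have norm $O(\eps^{1/2})$. The Schur complement with respect to $\Lambda_\eps(k)$ has the asserted properties.
\end{proof}

The same proof applies if $sW$ is added to $q$ and $q_\eps$ on the internal edges, where $W=W(x)$ is bounded and $s$ is complex and bounded. Then $\rho_\eps$ is also holomorphic in $s$.

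For a product wave guide, $w$ couples only to $p$, and we obtain
\begin{equation}\label{eq:prod}
\begin{gathered}
 \rho_\eps(k)(\xi)=-\eps k^2\sum_v\vol(U_v)|y_v|^2-\eps\ip p{\Gamma_\eps(k)p},\\
 \Gamma_\eps(k)=\eps^{-1}\beta\Lambda_\eps(k)^{-1}\beta^* .
\end{gathered}
\end{equation}

\subsection{The rate of convergence}

\begin{theorem}\label{thm:rate}
Assume \textup{(G)} and \textup{(W1)--(W3)}. Let $k_0$ be a resonance of $H_0$ of multiplicity $m$ and order $r$. There is a disc $\DD$ centred at $k_0$ in which, for small $\eps$, the operator $H_\eps$ has exactly $m$ resonances $k_1(\eps),\dots,k_m(\eps)$, counted with multiplicity. They satisfy
\[
 |k_i(\eps)-k_0|\le C\eps^{1/r},\qquad
 \Bigl|\frac1m\sum_{i=1}^mk_i(\eps)-k_0\Bigr|\le C\eps .
\]
If $k_0\ne0$ is real, then $r=1$ and $-C\eps^2\le\Im k_i(\eps)\le0$. A compact set on which $A_0$ is invertible contains no resonance of $H_\eps$ for small $\eps$.
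\end{theorem}

\begin{proof}
The count and the two estimates follow from \eqref{eq:rho} and Lemma~\ref{lem:fred}. The last assertion follows from a Neumann series.

Let $k_0\ne0$ be real. Then $r=1$ by Lemma~\ref{lem:real}. A normalised null vector $\xi$ of $T_\eps(k_i(\eps))$ therefore satisfies $T_0(k_0)\xi=O(\eps)$. As $T_0(k_0)$ is Fredholm, $\xi$ lies within $O(\eps)$ of its kernel. On this finite-dimensional kernel $Bf=0$, and $\|f\|$ is a norm. Thus the corresponding $u$ has $|Bu|\le C\eps$ and $\|u\|\ge c$. Now apply \eqref{eq:width}.
\end{proof}

\begin{proposition}\label{prop:sharp}
Let $a=0$, and let $k_0\ne0$ be a resonance with a one-dimensional kernel, so that $r=m$. Then some admissible wave guide satisfies $\max_i|k_i(\eps)-k_0|\ge c\eps^{1/r}$ for all small $\eps$.
\end{proposition}

\begin{proof}
Let $\psi=(f,y,p)$ span the kernel of $T_0(k_0)$. Since $a=0$, the kernel of the adjoint is spanned by $\bar\psi$. Choose a bounded real $W$ on the internal edges with $\int Wf^2\ne0$.

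Take any admissible wave guide, and a second one with $q_\eps$ replaced by $q_\eps+\eps W$. By Step~3 above, their forms $\rho_\eps$ differ by $\eps W+O(\eps^2)$. Hence, for each small $\eps$, one of them satisfies $|\rho_\eps(k_0)(\bar\psi,\psi)|\ge c\eps$. For that one, Lemma~\ref{lem:fred} gives $\prod_i|k_i(\eps)-k_0|\ge c\eps$.
\end{proof}

\begin{example}
Jordan blocks occur even without fields. Attach five leads to $v_1$, join $v_1$ to $v_2$ by four edges of length one, and join $v_2$ to $v_3$ by one edge of length one. Where $\sin k\ne0$, elimination of the edges leaves the matrix
\[
 \frac k{\sin k}\begin{pmatrix}4\cos k-5i\sin k&-4&0\\-4&5\cos k&-1\\0&-1&\cos k\end{pmatrix}.
\]
It has rank at least two, and its determinant is $5ik^3(\sin k+2i\cos k)^2/\sin^2k$. So $k_0=\frac\pi2-\frac i2\ln3$ has $m=r=2$, and the optimal rate there is $\eps^{1/2}$.
\end{example}

\section{High energies}\label{sec:high}

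In this section $X_0$ is finite. Let $0<K<\infty$, or $K=\infty$ if no vertex is balanced. By Proposition~\ref{prop:est}, there are an integer $M\ge1$ and $\eta\in(0,\frac12]$ such that every disc of radius $\eta$ with centre in $\{\Im k\ge-K-2\}$ contains at most $M$ resonances of $H_0$, counted with multiplicity. Fix any such pair. If the resonances are simple and uniformly separated, one may take $M=1$.

\begin{theorem}\label{thm:high}
For every admissible wave guide there are $c,C>0$ with the following property for small $\eps$. Resonances $k(0)$ of $H_0$ and $k(\eps)$ of $H_\eps$, listed with multiplicity, can be paired one-to-one so that every resonance of either operator in
\[
 \Omega_\eps=\{k\in\C:|k|\le c/\eps,\ \Im k\ge-K\}
\]
has a partner, and partners satisfy
\[
 |k(\eps)-k(0)|\le C\bigl(\eps\langle k(0)\rangle\bigr)^{1/M}.
\]
In particular, if no vertex is balanced, this holds in the whole disc $|k|\le c/\eps$.
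\end{theorem}

\begin{proof}
Let $k_j$ be the resonances of $H_0$, and put $\delta(k)=\prod_j\min(1,|k-k_j|)$. Let $\Omega'=\{|k|\le2c/\eps,\ \Im k\ge-K-1\}$. For $k\in\Omega'$, Proposition~\ref{prop:est}, the choice of $M$ and \eqref{eq:rho} give
\[
 \delta(k)\ge c_1\min\bigl(1,\dist(k,\{k_j\})\bigr)^M,\qquad
 \|T_0(k)^{-1}\|_k\|\rho_\eps(k)\|_k\le\frac{C_1\eps\jk}{\delta(k)} .
\]
Around each $k_j$ at distance less than one from $\Omega'$, draw the open disc of radius $\varrho_j=C_2(\eps\langle k_j\rangle)^{1/M}$. If $k\in\Omega'$ lies in none of these discs, then $\delta(k)\ge c_1\min(1,C_2^M\eps\jk/2)$. Choose first $C_2$ large and then $c$ small. Then $T_0(k)+s\rho_\eps(k)$ is invertible at all such points, for all $s\in[0,1]$.

Decrease $c$ so that all $\varrho_j<\eta/(4M)$. A connected component of the union of the discs then contains at most $M$ of the $k_j$, and its diameter is at most $C\varrho_j$ for each of them. If it meets $\Omega_\eps$, its closure lies in $\Omega'$.

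The form $T_0(k)$ differs from the inner product of $\|\cdot\|_k$ by a compact operator. So $T_0(k)+s\rho_\eps(k)$ is Fredholm on $\Omega'$. By Lemma~\ref{lem:fred}, the number of its characteristic values in such a component does not depend on $s$. Pair the values for $s=0$ and $s=1$ within each component.
\end{proof}

\begin{remark}
Neither the factor $\langle k(0)\rangle$ nor the range $1/\eps$ can be improved. Given an admissible family, take its member of thickness $\eps/(1+\eps)$ and multiply all lengths by $1+\eps$, dividing the electric potential by $(1+\eps)^2$. The resulting family is admissible, and its resonances are the old ones divided by $1+\eps$. For the lasso, one of the two families must therefore have an error of order $\eps|k(0)|$. At $|k(0)|\sim1/\eps$ this is comparable to the spacing of the resonances.
\end{remark}

With a balanced vertex, the graph no longer determines the deep resonances.

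\begin{proposition}\label{prop:bal}
Suppose that $X_0$ has a balanced vertex. There is a constant $C_0$ such that, for small $\eps$ and every $s\in[\eps^{-1/2},2\eps^{-1/2}]$, the point $-is$ is a resonance of some wave guide satisfying \textup{(W1)--(W3)} with this constant. Consequently Theorem~\ref{thm:high} fails for $K=\infty$.
\end{proposition}

\begin{proof}
Fix vertex manifolds $(U_v,g_v)$, and consider the product wave guides with vertex metrics $\lambda^2g_v$. Here $\lambda$ ranges over a compact interval $[\lambda_-,\lambda_+]\subset(0,\infty)$, to be chosen independently of $\eps$. The matrix $\Gamma=\Gamma_\eps(-is)$ is non-negative and continuous in $\lambda$.

We need two bounds, with constants independent of $\lambda$. By the trace inequality in \eqref{eq:poinc}, $\|\Gamma\|\le C\lambda^{2-d}$. Next, let $\lambda\le1$, and let $\omega\in\C^\cE$ have zero sum at each vertex. Choose $w\in\cZ_\eps$ vanishing on the edges and equal on $U_v$, up to an additive constant, to $\sum_j\omega_j\chi_j$. Here $\chi_j$ is a fixed cut-off equal to one on the interface $j$ and zero on the others. Then $\ip\omega{\beta w}=|\omega|^2$ and $\Lambda_\eps(-is)(w)\le C\eps^{-1}|\omega|^2$. The Cauchy--Schwarz inequality gives $\ip\omega{\Gamma\omega}\ge c|\omega|^2$.

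Eliminate $f$ in favour of $\gamma f$. The first three terms of \eqref{eq:T0} become a Hermitian Dirichlet-to-Neumann matrix $\mathcal D=sJ+O(1/s)$, where $J$ is diagonal with entries $+1$ on internal ends and $-1$ on leads. Now eliminate $\gamma f$ and $p$, using \eqref{eq:prod}. What remains is the Hermitian matrix on $\C^V$
\begin{align*}
 \mathcal S(\lambda)&=\iota^*\mathcal D(1+\eps\Gamma\mathcal D)^{-1}\iota+\eps s^2\lambda^d\diag(\vol U_v)\\
 &=s\diag(n_v-l_v)+\eps s^2\bigl[\lambda^d\diag(\vol U_v)-\iota^*J\Gamma J\iota\bigr]+O(\eps^{1/2}).
\end{align*}
If $y$ is supported on the balanced vertices, $J\iota y$ has zero sum at each vertex. On such vectors the bracket is therefore uniformly negative definite for $\lambda=\lambda_-$ small, and uniformly positive definite for $\lambda=\lambda_+$ large. On the other vertices the first term dominates, since $s\to\infty$ and $1\le\eps s^2\le4$. Hence $\mathcal S(\lambda_-)$ and $\mathcal S(\lambda_+)$ have different numbers of negative eigenvalues, and some $\mathcal S(\lambda)$ is singular.

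If Theorem~\ref{thm:high} held with $K=\infty$, every point of this segment of the imaginary axis would lie within $O(\eps^{1/(2M)})$ of a resonance of $H_0$. This is impossible when discs of radius $\eta$ contain at most $M$ resonances.
\end{proof}

\section{Embedded eigenvalues}\label{sec:emb}

In this section $X_0$ is finite and has at least one lead, and $k_0>0$ is such that $k_0^2$ is an eigenvalue of $H_0$, of multiplicity $m$. Fix a disc $\DD\subset\{\Re k>0\}$ as in Lemma~\ref{lem:fred}, of diameter at most one. For a family $T$ close to $T_0$, with characteristic values $k_1,\dots,k_m$ in $\DD$, put
\[
 \Phi(T)=\prod_{i,j=1}^m(k_i-\bar k_j).
\]
If all $\Im k_i\le0$, then
\begin{equation}\label{eq:Phi}
 \Phi(T)=0\iff\text{some $k_i$ is real},\qquad |\Phi(T)|\le2\min_i|\Im k_i| .
\end{equation}
The function $\Phi$ is a polynomial in the coefficients of $\prod_i(k-k_i)$ and their conjugates. By Lemma~\ref{lem:fred}, it is Lipschitz in $T$. If $T$ depends holomorphically on a parameter $s$, the restriction of $\Phi$ to real $s$ has a holomorphic extension, obtained by replacing each conjugate coefficient $\overline{b(s)}$ with $\overline{b(\bar s)}$. This extension is also Lipschitz in $T$.

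\subsection{Generic potentials}
Let $\mathcal P$ be the space of real continuous functions on the graph with its leads removed, with the supremum norm. We regard $W\in\mathcal P$ as a function on the internal cylinders, extended by zero to the rest of $X_\eps$. If $H_\eps$ is admissible, so is $H_\eps+\eps tW$ for $t\in[-1,1]$.

\begin{theorem}\label{thm:genW}
For each $W$ in an open dense subset of $\mathcal P$ there is an integer $N$ with the following property. For every admissible wave guide and all small $\eps$, there are $t_1(\eps),\dots,t_N(\eps)\in\C$ such that, for $t\in[-1,1]$, all resonances $k$ of $H_\eps+\eps tW$ in $\DD$ satisfy
\[
 \Im k\le-c\,\eps^N\prod_{n=1}^N|t-t_n(\eps)| .
\]
In particular, an embedded eigenvalue near $k_0^2$ survives for at most $N$ values of~$t$.
\end{theorem}

\begin{proof}
\emph{Step 1: the graph.} We claim that, near $0\in\mathcal P$, the potentials $W$ for which $H_0+W$ has no real resonance in $\DD$ are dense. Suppose not. Lemma~\ref{lem:persist} then gives an open set of $W$, a smooth real function $k(W)$, and a smooth family of non-zero eigenspaces $E(W)$ whose elements vanish on the leads.

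Call an internal edge \emph{active} if some element of $E(W)$ is not identically zero on it. An active edge remains active under small changes of $W$. Passing to a neighbourhood of a point where their number is maximal, we may assume that the active edges form a fixed subgraph $X'$. Since $X_0$ is connected and has a lead, some vertex $v_0$ of $X'$ is adjacent to a lead or to an inactive edge. All elements of $E(W)$ vanish at $v_0$. They are also eigenfunctions of the operator with free vertex conditions on $X'$.

Apply Lemma~\ref{lem:fermi} on $H^1(X')$ with $b(u)=u(v_0)$. The function $\phi$ it provides satisfies $\int\dot W\bar\phi u=0$ for all $\dot W\in\mathcal P$ and $u\in E(W)$. So $\bar\phi u=0$. On each active edge some $u$ has only isolated zeros, whence $\phi=0$ on $X'$. Then $b(\phi)=0$ and $\kappa=0$, contradicting the lemma.

Consequently, the set of $W$ for which $\Phi_0(s):=\Phi(T_0+sW)$ is not identically zero near $s=0$ is dense in $\mathcal P$: fix a small $s>0$ and apply the claim near $sW$. This set is open, because the Taylor coefficients of $\Phi_0$ are continuous in $W$. Let $W$ belong to it, and let $N$ be the order of the zero of $\Phi_0$ at $s=0$.

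\emph{Step 2: the wave guide.} Choose $s_0$ small, so that $\Phi_0$ has no other zero in $|s|\le s_0$. By Proposition~\ref{prop:red} and the remark following it, the holomorphic function $\Phi_\eps(s)$ belonging to $H_\eps+sW$ equals $\Phi_0(s)+O(\eps)$ on this disc. By Rouch\'e's theorem it has exactly $N$ zeros $s_n(\eps)$ there. The minimum principle, applied to $\Phi_\eps(s)/\prod_n(s-s_n(\eps))$, gives
\[
 |\Phi_\eps(s)|\ge c\prod_{n=1}^N|s-s_n(\eps)|.
\]
Put $s=\eps t$ and $t_n=s_n/\eps$, and use \eqref{eq:Phi}.
\end{proof}

\subsection{Generic vertex shapes}
Fix the manifolds $U_v$, and prescribe their metrics in fixed small neighbourhoods of the interfaces. Let $\cM$ be the space of families $g=(g_v)$ of smooth metrics extending these data, with the $C^\infty$ topology.

\begin{theorem}\label{thm:geng}
Suppose that $q$ vanishes near the vertices. For each $g$ in an open dense subset of $\cM$ there are $N$, $c$ and $\eps_0$ such that all $m$ resonances in $\DD$ of the product wave guide satisfy
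\[
 \Im k_i(\eps)\le-c\,\eps^N\qquad\text{for all }0<\eps<\eps_0 .
\]
For $g$ in a residual subset of $\cM$ this holds for every positive eigenvalue of $H_0$, with constants depending on the eigenvalue.
\end{theorem}

\begin{proof}
\emph{Step 1: an analytic model.} Attach a half-infinite cylinder $(0,\infty)\times F$ to every interface of $(U_v,g_v)$. Consider functions $u_v$ that are $H^1$ on $U_v$ and continue into each cylinder by an $H^1$ \emph{tail} with zero transversal mean. As in the definition of $Y_\eps$, the trace of the tail at the end $j$ is the trace from $U_v$ minus its mean $b_j(u)$. On such functions put
\[
 \mathfrak b_v(z)(u_v)=\int\bigl(|du_v|^2-z|u_v|^2\bigr),
\]
using the unscaled metric and measure. For small $|z|$ this form is coercive on the functions with zero mean over $U_v$. Let $\Gamma^\sharp(z)=\bigoplus_v\beta\,\mathfrak b_v(z)^{-1}\beta^*$, the inverse being taken on that subspace. This matrix is holomorphic for small $|z|$ and depends continuously on $g$.

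Define $\rho^\sharp_\eps(k)$ by \eqref{eq:prod}, with $\Gamma^\sharp(\eps^2k^2)$ in place of $\Gamma_\eps(k)$. It is holomorphic in $(\eps,k)$ for $\eps$ in a complex disc around zero, whose radius is locally uniform in $g$. Moreover, for $\eps>0$ and bounded $k$,
\begin{equation}\label{eq:exp}
 \rho_\eps(k)-\rho_\eps^\sharp(k)=O(e^{-c/\eps}).
\end{equation}
Indeed, eliminate the edge components from $\Lambda_\eps(k)$. In a non-constant transversal mode, an internal edge contributes the $2\times2$ Dirichlet-to-Neumann matrix of $-(\partial_x-ia)^2+q+\nu_n^2$, with $\nu_n$ as in Lemma~\ref{lem:dil}. Gauge away $a$ and use cut-off exponentials as approximate solutions. Since $q$ vanishes near the ends, this shows that the matrix equals $\nu_n\cdot 1+O(e^{-c|\nu_n|})$, and $|\nu_n|\ge c/\eps$. A half-infinite cylinder of thickness $\eps$ contributes exactly $\nu_n$. The two resulting coercive forms on the vertices thus differ by $O(e^{-c/\eps})$, which proves \eqref{eq:exp}.

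For $\eps>0$, the proof of Proposition~\ref{prop:red} shows that $T_0+\rho_\eps^\sharp$ is equivalent to
\[
 A^\sharp(k)=\hh_0(f)-k^2\|f\|^2+\eps^{-1}\sum_v\mathfrak b_v(\eps^2k^2)(u_v)-ik|Bf|^2
\]
on the space $Y^\sharp$ of pairs $u=(f,(u_v))$ with $b_j(u)=(\gamma f)_j$ for all $j$. This family has the structure \eqref{eq:pencil}, so \eqref{eq:Phi} applies to it.

Let $\Phi^\sharp(\eps,g)=\Phi(T_0+\rho_\eps^\sharp)$, extended holomorphically in $\eps$. The set of $g$ with $\Phi^\sharp(\cdot,g)\not\equiv0$ is open. For such $g$ we have $|\Phi^\sharp(\eps,g)|\ge c\eps^N$ for some $N$ and all small $\eps$. By \eqref{eq:exp} the same bound holds for $\Phi(T_\eps)$, and \eqref{eq:Phi} gives the asserted estimate. It remains to prove that this set is dense.

\emph{Step 2: cutting the network.} Fix $g$, a small $\eps>0$, and a small ball in the interior of each $U_v$, away from the interfaces. Suppose that $\Phi^\sharp(\eps,g+\tau)=0$ for all smooth symmetric tensors $\tau$ that are supported in these balls and are small in some $C^n$ norm. Lemma~\ref{lem:persist} gives an open set of $\tau$, a smooth real function $k(\tau)$, and non-zero kernels $E(\tau)$ on which $B=0$.

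Call a vertex $v$ \emph{active} if some element of $E(\tau)$ is not identically zero on $U_v$. As before, we may assume that the set of active vertices is independent of $\tau$. Each $u\in E(\tau)$ has multipliers $p_j$ such that
\[
 \eps^{-1}\mathfrak b_v(\eps^2k^2)(\tilde u_v,u_v)=\sum_{j\text{ at }v}\overline{b_j(\tilde u)}\,p_j
 \qquad\text{for all }\tilde u_v .
\]
Here $p_j$ is the covariant derivative of $f$ if $j$ is an internal end, and $p_j=ik(Bf)_j=0$ if $j$ is a lead.

If $u_v$ vanishes on $U_v$, then its tails vanish, being decaying solutions with zero trace. So $b_j(u)=p_j=0$ for all $j$ at $v$, and $f$ vanishes on the adjacent edges. In particular, active vertices exist. By connectedness, there is an active vertex $v_0$ with an end $j_0$ that belongs either to a lead or to an edge leading to an inactive vertex. In both cases $b_{j_0}(u)=p_{j_0}=0$ for all $u\in E(\tau)$.

Let $Y'\supset Y^\sharp$ be the space obtained by dropping the constraint at $j_0$. Let $L_\tau$ be the form $A^\sharp(k(\tau))$ on $Y'$ with the term $-ik|Bf|^2$ omitted. It is Hermitian, and it is Fredholm because it is coercive up to a compact perturbation. We have just seen that $E(\tau)\subset\ker L_\tau\cap\ker b_{j_0}$.

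Lemma~\ref{lem:fermi}, with $b=b_{j_0}$, now provides $\phi$ and $\kappa$. The function $\phi$ does not vanish identically on $U_{v_0}$. Otherwise its tails at $v_0$ would vanish and $b(\phi)=0$. Testing with a function that lives at $v_0$, with mean one at $j_0$ and mean zero at the other ends, would then give $\kappa=0$.

\emph{Step 3: varying the metric.} Choose $u\in E(\tau)$ not identically zero on $U_{v_0}$. Both $u$ and $\phi$ solve the Helmholtz equation with energy $z=\eps^2k(\tau)^2>0$ in the interior of $U_{v_0}$. For every variation $\dot g$ supported in the ball in $U_{v_0}$, Lemma~\ref{lem:fermi} gives
\[
 \int\Bigl(-\dot g(\nabla\bar\phi,\nabla u)+\tfrac12(\tr\dot g)\bigl(\nabla\bar\phi\cdot\nabla u-z\bar\phi u\bigr)\Bigr)=0 .
\]
Hence, in that ball, the symmetric part of $d\bar\phi\otimes du$ equals $\frac12(\nabla\bar\phi\cdot\nabla u-z\bar\phi u)$ times the metric.

If $d=2$, taking traces gives $z\bar\phi u=0$. If $d\ge3$, the symmetric part has rank at most two, so it must vanish together with the scalar factor. Its trace $\nabla\bar\phi\cdot\nabla u$ then vanishes, and again $z\bar\phi u=0$. So $\phi$ or $u$ vanishes on an open set. A solution of the Helmholtz equation on a connected smooth Riemannian manifold that vanishes on an open set vanishes identically \cite{Ar}. This is a contradiction, and density is proved.

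The last assertion follows by intersecting countably many open dense sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lasso}]
The vertex has $n_v=2$ and $l_v=1$, and the resonances are simple and uniformly separated. So (1) is Theorem~\ref{thm:high} with $K=\infty$ and $M=1$.

The upper bound in (2) is contained in Theorem~\ref{thm:rate}. To see that it is attained, take $W=\sin2k_0x$. The resonance of $H_0+sW$ is $k=k_0+O(s)$, with null vector $f=\sin k_0x+O(s)$. Testing the equation with $\cos k_0x$ gives $-ik_0Bf+s/4=O(s^2)$. By \eqref{eq:width}, $\Im k$ vanishes to exactly second order in $s$. Thus Theorem~\ref{thm:genW} applies with $N=2$. For each $\eps$, one of $t=-1,0,1$ has distance at least $\frac12$ from both $t_n(\eps)$, and this choice gives $\Im k\le-c\eps^2$.

For (3), let $(f,y,p)$ be a normalised null vector of $T_\eps(k)$ with $k=k_0+O(\eps)$. It lies within $O(\eps)$ of the kernel of $T_0(k_0)$. Hence $y=O(\eps)$, and on the loop
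\[
 f=a_1\sin k(x-\tfrac12)+a_2\cos k(x-\tfrac12),\qquad a_2=O(\eps).
\]
The two multipliers on the loop add up to $f'(0)-f'(1)=2a_2k\sin(k/2)=O(\eps^2)$. By \eqref{eq:prod}, all three multipliers add up to $-\eps k^2\vol(U_v)y=O(\eps^2)$. So the multiplier $ikBf$ of the lead is $O(\eps^2)$, and \eqref{eq:width} gives $\Im k=O(\eps^4)$. The last claim is Theorem~\ref{thm:geng}.
\end{proof}

\appendix

\section{Holomorphic Fredholm families}\label{app:fred}

Let $T(k)$ be a holomorphic family of bounded operators between Hilbert spaces. We call $k_0$ a \emph{characteristic value} if $T(k_0)$ is Fredholm and not invertible, while $T(k)$ is invertible in a punctured neighbourhood of $k_0$. If $T$ is Fredholm on a connected open set and invertible at one point, then every point of non-invertibility is a characteristic value.

By the factorisation theorem of Gohberg and Sigal \cite{GS}, near a characteristic value
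\[
 T(k)=E_1(k)\diag\bigl((k-k_0)^{r_1},\dots,(k-k_0)^{r_n},1\bigr)E_2(k),
\]
where $E_1,E_2$ are holomorphic and invertible, $n=\dim\ker T(k_0)$, and the integers $r_i\ge1$ are unique up to permutation. The \emph{multiplicity} is $m=\sum r_i$. The \emph{order} is $r=\max r_i$; it is the order of the pole of $T^{-1}$. One has $r=1$ if and only if $T'(k_0)\psi\notin\ran T(k_0)$ for every non-zero null vector $\psi$.

Two families are \emph{equivalent} if one is obtained from the other by multiplying by invertible holomorphic families and by adding or removing invertible direct summands. This preserves the $r_i$. In particular, a family is equivalent to its Schur complement with respect to an invertible block.

\begin{lemma}\label{lem:fred}
Let $k_0$ be a characteristic value of $T_0$, of multiplicity $m$ and order $r$. Let $\DD$ be a sufficiently small disc centred at $k_0$. Suppose that $T$ is holomorphic on the concentric disc of twice the radius, and that $\delta=\sup\|T-T_0\|$ over this larger disc is small. Then $T$ has exactly $m$ characteristic values $k_i$ in $\DD$, is invertible elsewhere in $\overline\DD$, and
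\[
 |k_i-k_0|\le C\delta^{1/r}.
\]
The coefficients of $P_T(k)=\prod_i(k-k_i)$ are holomorphic and Lipschitz functions of $T$. If the kernels of $T_0(k_0)$ and its adjoint are spanned by single vectors $\psi$ and $\phi$, then
\[
 |P_T(k_0)|\ge c\,|\ip\phi{T(k_0)\psi}|-C\delta^2 .
\]
\end{lemma}

\begin{proof}
Decompose the two spaces along the kernel and the range of $T_0(k_0)$. The infinite-dimensional block of $T(k)$ is invertible near $k_0$. Let $D_T(k)$ be the determinant of the $n\times n$ Schur complement. Its zeros are the characteristic values, with their multiplicities. It depends holomorphically on $T$, and $D_T=D_{T_0}+O(\delta)$.

Rouch\'e's theorem gives the count. The formula
\[
 \sum_ik_i^\nu=\frac1{2\pi i}\oint_{\partial\DD}k^\nu\,\frac{D_T'(k)}{D_T(k)}\,dk
\]
gives the assertion about the coefficients. Since $\|T_0(k)^{-1}\|\le C|k-k_0|^{-r}$, a Neumann series locates the $k_i$.

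If $n=1$, the off-diagonal blocks at $k_0$ are $O(\delta)$. So $D_T(k_0)$ is a fixed non-zero multiple of $\ip\phi{T(k_0)\psi}$, up to $O(\delta^2)$. Finally, $|D_T/P_T|\le C$ in $\DD$ by the maximum principle.
\end{proof}

\section{A resolvent estimate on the graph}\label{app:est}

\begin{proposition}\label{prop:est}
Let $X_0$ be finite. Let $0<K<\infty$, or $K=\infty$ if no vertex is balanced. Then the number of resonances $k_j$ of $H_0$ in a unit disc with centre in $\{\Im k\ge-K\}$ is bounded. Moreover, for $\Im k\ge-K$,
\[
 \|T_0(k)^{-1}\|_k\le\frac{C\jk}{\delta(k)},\qquad
 \delta(k)=\prod_j\min(1,|k-k_j|),
\]
where the resonances are repeated according to multiplicity.
\end{proposition}

\begin{proof}
The family $T_0$ is Fredholm on $\C$, and it is invertible at $k=is$ for large $s$, since $A_0(is)$ is then coercive. On bounded sets the claim holds because the order of a pole is at most its multiplicity. So let $|k|$ be large.

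\emph{Step 1: absorbing ends.} In this step $\gamma$ refers to internal ends only. Let $\Im\zeta$ be bounded below, and consider the form
\[
 \hh_0(f)-\zeta^2\|f\|^2-i\zeta|\gamma f|^2
\]
on $\bigoplus_eH^1(e)$. If $a=q=0$, its inverse $G$ has the kernel $\frac i{2\zeta}e^{i\zeta|x-x'|}$ on each edge. A functional $\varphi$ of dual norm one can be written as $\tilde f\mapsto\ip{\tilde f'}{\varphi_1}+\langle\zeta\rangle\ip{\tilde f}{\varphi_0}$ with $\|\varphi_0\|,\|\varphi_1\|\le1$. The kernel then gives
\[
 \|G\varphi\|_\infty\le C,\qquad\|G\varphi\|_\zeta\le C\langle\zeta\rangle .
\]
For a vector $z$ indexed by the internal ends, the function $f_z=-2i\zeta G\gamma^*z$ is the sum of the exponentials leaving the ends with amplitudes $z_j$. Thus
\begin{gather*}
 \|f_z\|_\zeta\le C\langle\zeta\rangle|z|,\qquad \gamma f_z=z+\Theta(\zeta)z,\\
 \|\Theta(\zeta)\|\le\max_ee^{-\ell_e\Im\zeta}+C/|\zeta| .
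\end{gather*}
These estimates persist for general $a$ and $q$ when $|\zeta|$ is large. Indeed, $a$ is removed by a gauge transformation on each edge, and $q$ is restored by a Neumann series, because $\|G\|_{L^2\to L^\infty}\le C/|\zeta|$. The matrix $\Theta$ is holomorphic in $\zeta$.

\emph{Step 2: a finite system.} Put $\zeta=\sigma k$ with $\sigma=\pm1$; we use $\sigma=-1$ only if no vertex is balanced. The equation for $T_0(k)$ with a right-hand side of dual norm one reads
\begin{gather*}
 (\hh_0-k^2)f+\gamma^*p=\varphi\ \text{ on internal edges},\\
 p_j-ik(Bf)_j=O(\jk)\ \text{ on leads},\\
 \sum_{j\text{ at }v}p_j=O(\jk),\qquad\gamma f-\iota y=O(1).
\end{gather*}
On the internal ends, replace $p$ by $z=(p+i\zeta\gamma f)/(2i\zeta)$. The first equation becomes $f=G\varphi+f_z$. On these ends we therefore have
\[
 \gamma f=z+\Theta z+O(1),\qquad p=i\zeta\bigl(z-\Theta z+O(1)\bigr).
\]
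On a lead at $v$ we have $p_j=i\sigma\zeta(y_v+O(1))$. The remaining equations become
\[
 z=\iota y-\Theta z+O(1),\qquad
 (n_v+\sigma l_v)y_v=2\sum_{j\text{ internal at }v}(\Theta z)_j+O(1).
\]
As $n_v+\sigma l_v\ne0$, we may eliminate $y$ and obtain $(1-S_\sigma\Theta)z=O(1)$. Here $S_\sigma$ is block diagonal, and its block at $v$ has the entries $2(n_v+\sigma l_v)^{-1}-\delta_{jj'}$. All these operations are equivalences. Thus $T_0(k)$ is equivalent to $1-S_\sigma\Theta(\sigma k)$, and
\[
 \|T_0(k)^{-1}\|_k\le C\jk\bigl(1+\|(1-S_\sigma\Theta(\sigma k))^{-1}\|\bigr).
\]

\emph{Step 3: the determinant.} Choose $K_0$ so large that $\|S_\sigma\Theta(\zeta)\|\le\frac12$ for $\Im\zeta\ge K_0$. This proves the estimate, and the absence of resonances, for $\Im k\ge K_0$. If no vertex is balanced, it does the same for $\Im k\le-K_0$.

It remains to treat a strip $-K_1\le\Im k\le K_0$ with $K_1$ finite. Let $D=\det(1-S_+\Theta)$ and $R=K_0+K_1+2$. For $|\Re k|$ large, $D$ is holomorphic and uniformly bounded on the disc of radius $4R$ centred at $\Re k+iK_0$. At the centre, $|D|\ge c$. By Jensen's formula, the number of zeros in the concentric disc of radius $2R$ is bounded.

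Divide $D$ by the Blaschke product of these zeros for the disc of radius $2R$. The quotient is bounded, has no zeros, and has modulus at least $c$ at the centre. By Harnack's inequality, its modulus is bounded below on the disc of radius $R$. Each Blaschke factor has modulus at least $|k-k_j|/(4R)$. Hence $|D(k)|\ge c\,\delta(k)$, and Cramer's rule completes the proof.
\end{proof}

\section{Real characteristic values that persist}\label{app:real}

In this appendix $\tau$ ranges over a non-empty open subset of a real normed space. The forms $\hh_\tau$ and $\mm_\tau$ are bounded and Hermitian on a fixed Hilbert space, and they depend smoothly on $\tau$.

\begin{lemma}\label{lem:persist}
Let $A_\tau(k)=\hh_\tau-k^2\mm_\tau-ikB^*B$ with $\mm_\tau>0$. Suppose that, for every $\tau$, this family has exactly $m$ characteristic values in a disc $\DD\subset\{\Re k>0\}$, is invertible elsewhere in $\overline\DD$, and that one of these values is real. Then on some non-empty open set of parameters there is a smooth real function $k(\tau)$ such that $E(\tau)=\ker A_\tau(k(\tau))$ is non-zero, has constant dimension and depends smoothly on $\tau$. Moreover, $B=0$ on $E(\tau)$.
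\end{lemma}

\begin{proof}
Choose a parameter at which the number of distinct characteristic values in $\DD$ is maximal. By Lemma~\ref{lem:fred}, none of them splits nearby. So each has constant multiplicity and, being the mean of a group of roots, is smooth in $\tau$.

The finitely many closed sets on which one of these values is real cover the neighbourhood. Hence one of them has an interior point. There, by Lemma~\ref{lem:real}, the order is one and $B$ vanishes on the kernel. The dimension of the kernel thus equals the multiplicity and is constant. Kernels of constant dimension of a smooth Fredholm family vary smoothly.
\end{proof}

\begin{lemma}\label{lem:fermi}
Let $k(\tau)$ be real and smooth, and let $L_\tau=\hh_\tau-k(\tau)^2\mm_\tau$ be Fredholm. Let $b\ne0$ be a fixed bounded linear functional. Let $E(\tau)\subset\ker L_\tau\cap\ker b$ be a smooth family of subspaces on which $\mm_\tau$ is positive definite. Then for each $\tau$ there are a vector $\phi$ and a number $\kappa$ such that
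\[
 L_\tau(\cdot,\phi)=\kappa\,\overline{b(\cdot)},\qquad(\kappa,b(\phi))\ne(0,0),
\]
and $(\dot\hh_\tau-k(\tau)^2\dot\mm_\tau)(\phi,u)=0$ for all $u\in E(\tau)$. The dot denotes the derivative in an arbitrary direction.
\end{lemma}

\begin{proof}
If $b$ does not vanish on $\ker L_\tau$, take $\phi\in\ker L_\tau$ with $b(\phi)\ne0$, and $\kappa=0$. Otherwise the Fredholm alternative provides a solution with $\kappa=1$. Subtract an element of $E(\tau)$ so that $\mm_\tau(\phi,u)=0$ for all $u\in E(\tau)$. This changes neither $\kappa$ nor $b(\phi)$.

Let $u(\tau)$ be a smooth section of $E(\tau)$, and differentiate the identity $L_\tau(\phi,u(\tau))=0$, keeping $\phi$ fixed. The term $L_\tau(\phi,\dot u)=\bar\kappa\,b(\dot u)$ vanishes because $b(u(\tau))\equiv0$. The term containing $\dot k$ vanishes by the choice of $\phi$. What remains is the assertion.
\end{proof}

\begin{thebibliography}{EP05}

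\bibitem[Ar]{Ar} N.~Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. \textbf{36} (1957), 235--249.

\bibitem[CEK]{CEK} K.~D.~Cherednichenko, Yu.~Yu.~Ershova and A.~V.~Kiselev, \emph{Norm-resolvent convergence for Neumann Laplacians on manifolds thinning to graphs}, Mathematics \textbf{12} (2024), 1161.

\bibitem[CW]{CW} K.~Cherednichenko and C.~Wu, \emph{Norm-resolvent asymptotics for the Neumann Laplacian on periodic resonant thin structures}, arXiv:2610.17294.

\bibitem[CdV]{CdV} Y.~Colin de Verdi\`ere, \emph{Pseudo-laplaciens II}, Ann. Inst. Fourier \textbf{33} (1983), 87--113.

\bibitem[CT]{CT} Y.~Colin de Verdi\`ere and F.~Truc, \emph{Topological resonances on quantum graphs}, Ann. Henri Poincar\'e \textbf{19} (2018), 1419--1438.

\bibitem[DP]{DP} E.~B.~Davies and A.~Pushnitski, \emph{Non-Weyl resonance asymptotics for quantum graphs}, Anal. PDE \textbf{4} (2011), 729--756.

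\bibitem[EL]{EL} P.~Exner and J.~Lipovsk\'y, \emph{Resonances from perturbations of quantum graphs with rationally related edges}, J. Phys. A \textbf{43} (2010), 105301.

\bibitem[EP05]{EP05} P.~Exner and O.~Post, \emph{Convergence of spectra of graph-like thin manifolds}, J. Geom. Phys. \textbf{54} (2005), 77--115.

\bibitem[EP07]{EP} P.~Exner and O.~Post, \emph{Convergence of resonances on thin branched quantum wave guides}, J. Math. Phys. \textbf{48} (2007), 092104; arXiv:math-ph/0702075.

\bibitem[GS]{GS} I.~C.~Gohberg and E.~I.~Sigal, \emph{An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e}, Math. USSR-Sb. \textbf{13} (1971), 603--625.

\bibitem[Gr]{Gr} D.~Grieser, \emph{Spectra of graph neighborhoods and scattering}, Proc. London Math. Soc. \textbf{97} (2008), 718--752.

\bibitem[JS]{JS} P.~Joly and A.~Semin, \emph{Construction and analysis of improved Kirchoff conditions for acoustic wave propagation in a junction of thin slots}, ESAIM Proc. \textbf{25} (2008), 44--67.

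\bibitem[KZ]{KZ} P.~Kuchment and H.~Zeng, \emph{Convergence of spectra of mesoscopic systems collapsing onto a graph}, J. Math. Anal. Appl. \textbf{258} (2001), 671--700.

\bibitem[LZ]{LZ} M.~Lee and M.~Zworski, \emph{A Fermi golden rule for quantum graphs}, J. Math. Phys. \textbf{57} (2016), 092101.

\bibitem[MV]{MV} S.~Molchanov and B.~Vainberg, \emph{Scattering solutions in networks of thin fibers: small diameter asymptotics}, Comm. Math. Phys. \textbf{273} (2007), 533--559.

\bibitem[Po06]{Po06} O.~Post, \emph{Spectral convergence of quasi-one-dimensional spaces}, Ann. Henri Poincar\'e \textbf{7} (2006), 933--973.

\bibitem[Po12]{Po12} O.~Post, \emph{Spectral analysis on graph-like spaces}, Lecture Notes in Math. 2039, Springer, 2012.

\bibitem[RS]{RS} J.~Rubinstein and M.~Schatzman, \emph{Variational problems on multiply connected thin strips I}, Arch. Ration. Mech. Anal. \textbf{160} (2001), 271--308.

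\bibitem[Uh]{Uh} K.~Uhlenbeck, \emph{Generic properties of eigenfunctions}, Amer. J. Math. \textbf{98} (1976), 1059--1078.

\end{thebibliography}

\end{document}
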